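# On the Reachability Problem for Branching VASS with Subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching vector addition systems with states (BVASS) produce vectors of natural numbers by adding vectors that have already been reached. We study their extension BVASS±, in which one reached vector may also be subtracted from another. Reachability for this model is known to be decidable in dimension one and undecidable in general. We locate the frontier exactly: the problem is decidable in dimension two, and undecidable in dimension three, even for a fixed system. Decidability follows from a structural theorem, namely that the reachability sets of every two-dimensional BVASS± are semilinear.

## 1 Introduction

Vector addition systems with states (VASS) are finite automata with counters that range over the natural numbers and cannot be tested for zero. Their reachability problem is decidable [15], and much work has gone into finding which extensions keep it so. Branching VASS (BVASS) add rules that sum two configurations. They arise in linear logic [6] and in the theory of equational tree automata [19]. Their reachability problem was recently shown to be decidable, first in dimension two [1] and then in every dimension [3].

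This paper is about the extension of BVASS with rules that *subtract* one configuration from another, written BVASS±. Equivalently, we study least solutions of equations over subsets of $\mathbb N^d$ with union, sum and difference. Lazić proved that subtraction makes reachability undecidable [13]. The smallest dimension for which we have seen this stated is six (see [4]). Clemente, Lasota, Lazić and Mazowiecki met the model in their work on timed pushdown automata, and proved that reachability in dimension one is decidable in exponential time [4]. To our knowledge, dimensions two to five were open.

Subtraction destroys the monotonicity on which the theory of BVASS rests. Increasing a subtracted vector may disable a rule, so a cycle that passes through a subtracted argument cannot in general be repeated. In particular, a BVASS± can test its counters against upper bounds.

**Contributions.** We prove that reachability for $d$-dimensional BVASS± is decidable if, and only if, $d\le 2$. In dimension two, we show that all reachability sets are semilinear. In dimension three, we give a fixed system whose reachability set is undecidable.

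To recover monotonicity, we *freeze* the system: each subtracted state is replaced by its reachability set, regarded as a constant. These constants are the very sets that we want to understand, and we break the circle in two steps. First, we prove directly that reachability sets are *tame*, meaning that subtracting one of them from a semilinear set gives a semilinear set. Second, we prove that every frozen system with tame constants has semilinear reachability sets.

Our semilinearity proof is not effective. The decision procedure searches for a derivation or a semilinear inductive invariant, and yields no complexity bound.

**Related Work.** Hopcroft and Pansiot proved effective semilinearity for two-dimensional VASS by studying cones of cycle effects [11]. Bizière, Hilaire, Leroux and Sutre extended this result to two-dimensional BVASS [1], and another proof appears in [2]. We take two ideas from [1]. One is to read a branching rule as a unary step whose effect is a reachable vector. The other is to decompose cycles by replacing that vector with an earlier one that has the same state [1, Section 7.2]. We do not use the theorems of these papers, which concern monotone systems.

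The pumping argument of Lemma 5.1 is in the style of Karp and Miller [12, 19]. Deciding reachability by enumerating semilinear invariants follows Leroux [14] and, for BVASS, [3]. The complexity of one-dimensional BVASS is settled in [7, 10], and that of bounded BVASS in dimension at least two in [16].

**Outline.** Section 2 fixes notation, and Section 3 defines the model and states the results. Section 4 introduces frozen systems. Sections 5 and 6 carry out the two steps described above. Section 7 treats dimension three, and Section 8 concludes.

## 2 Preliminaries

**Vectors.** The components of a vector $x$ are written $x(1),\dots,x(d)$, and $\le$ is the componentwise order. A vector is *positive* if all its components are greater than zero. The *norm* $\|x\|$ of $x\in\mathbb N^d$ is the sum of its components. A vector of $\mathbb N^2$ is *primitive* if its components are coprime. Sums and differences are lifted to sets, and we put
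$$X\ominus Y=(X-Y)\cap\mathbb N^d .$$
By a *line* we always mean an affine line of $\mathbb R^2$ directed by a nonzero vector of $\mathbb N^2$.

**Semilinear sets.** A *linear set* is a set $b+\mathbb N u_1+\dots+\mathbb N u_k\subseteq\mathbb Z^d$, with *base* $b$ and *periods* $u_i$. A *semilinear set* is a finite union of linear sets. We use three classical results.

- Semilinear sets are exactly the sets definable in Presburger arithmetic [9]. Hence they are effectively closed under Boolean operations, $+$, $-$ and $\ominus$, and their inclusion is decidable.
- Every semilinear subset of $\mathbb N^d$ is a finite union of linear sets with linearly independent periods [8].
- The least solution of a finite system of inclusions $W_i\supseteq t$, where each $t$ is built from unknowns and finite subsets of $\mathbb Z^d$ using $\cup$ and $+$, is semilinear. This is Parikh's theorem [18].

**Lemma 2.1.** *A set $X\subseteq\mathbb Z^2$ is semilinear in each of the following cases.*

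*(a) There are linearly independent $u,v\in\mathbb Z^2$ with $X+u=X$ and $X+v\subseteq X$.*

*(b) $X\subseteq\mathbb N^2$ lies in finitely many lines directed by $u\in\mathbb N^2\setminus\{0\}$, and $x+u\in X$ for all but finitely many $x\in X$.*

*Proof.* (a) The lattice $\mathbb Zu+\mathbb Zv$ has finitely many cosets. On the coset of $b$, the set $X$ equals $b+\mathbb Zu+Jv$ for an upward-closed $J\subseteq\mathbb Z$.

(b) The points of $\mathbb N^2$ on these lines form finitely many sets $b+\mathbb Nu$. In each of them, $X$ is finite or cofinite. ∎

**Cones.** A *cone* is a closed convex cone of $\mathbb R^2$. The cone *generated* by a set is the least cone containing it. The following facts are standard.

**Fact 2.2.** *Let $C$ be a cone.*

*(a) If $\rho$ is on the boundary of $C$, then some nonzero linear form vanishes at $\rho$ and is nonnegative on $C$.*

*(b) If $C$ is generated by a submonoid $M$ of $\mathbb Z^2$ and $r\in\mathbb Z^2$ is in the interior of $C$, then $mr\in M$ for some integer $m\geq1$.*

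*(c) Let $F$ be a finite set. If $b+kr\in F+C$ for infinitely many $k\in\mathbb N$, then $r\in C$. If $(F+C)\cap\mathbb N^2$ is infinite, then $C\cap\mathbb R_{\ge0}^2\neq\{0\}$.*

For (b), note that a convex set and its closure have the same interior. So $r$ is a nonnegative combination of linearly independent elements of $M$, and the coefficients are rational.

## 3 Branching VASS with Subtraction

A *$d$-BVASS±* is a pair $\mathcal B=(Q,\Delta)$, where $Q$ is a finite set of *states* and $\Delta$ is a finite set of *rules* of the forms
$$q\leftarrow a,\qquad q\leftarrow p+p',\qquad q\leftarrow p-p',$$
with $q,p,p'\in Q$ and $a\in\mathbb N^d$. A family $(I_q)_{q\in Q}$ of subsets of $\mathbb N^d$ is an *inductive invariant* if, for each rule of these three forms respectively,
$$a\in I_q,\qquad I_p+I_{p'}\subseteq I_q,\qquad I_p\ominus I_{p'}\subseteq I_q .$$
The *reachability sets* $(R_q)_{q\in Q}$ form the least inductive invariant. Thus $x\in R_q$ exactly when $x$ has a finite derivation from the rules. The *reachability problem* asks, given $\mathcal B$, $q$ and $x$, whether $x\in R_q$.

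We allow nested expressions and constant vectors on right-hand sides, since auxiliary states eliminate them. In particular, a displacement in $\mathbb Z^d$ is an addition followed by a subtraction, so every BVASS is a BVASS±. Reachability also reduces to non-emptiness, because $x\in R_q$ if, and only if, $\{0\}\ominus(\{x\}\ominus R_q)\neq\emptyset$.

**Example 3.1.** Consider the rules
$$p\leftarrow(0,0),\quad p\leftarrow p+(1,1),\quad q\leftarrow(0,0),\quad q\leftarrow (p+(1,0))-(p-q).$$
We have $R_p=\mathbb N(1,1)$. From a vector $x$, the last rule produces all $y\in\mathbb N^2$ with $y(1)-y(2)=x(1)-x(2)+1$. Hence $R_q=\{(0,0)\}\cup\{x\mid x(1)>x(2)\}$. No bound on the nesting depth of subtractions suffices to derive this set.

Our main results are the following.

**Theorem 3.2.** *The reachability sets of every $2$-BVASS± are semilinear, and the reachability problem for $2$-BVASS± is decidable.*

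**Theorem 3.3.** *There is a $3$-BVASS± with a state $q$ such that membership in $R_q$ is undecidable.*

Padding with zero components extends the first theorem to dimension one, and the second to all higher dimensions. Sections 4 to 6 prove Theorem 3.2, and the dimension is two throughout them.

## 4 Frozen Systems

**Definition 4.1.** A *frozen system* has a finite set of states and a finite set of rules of the forms
$$q\leftarrow X+Y,\qquad q\leftarrow X\ominus Z .$$
Here $q$ is a state. Each *operand* $X,Y$ is either a state or a semilinear subset of $\mathbb N^2$, called a *constant*. The *subtrahend* $Z$ is an arbitrary subset of $\mathbb N^2$, and does not count as an operand.

We put $R_A=A$ for every constant $A$. The reachability sets $R_q$ form the least family with $R_X+R_Y\subseteq R_q$, respectively $R_X\ominus Z\subseteq R_q$, for all rules.

To *freeze* a $2$-BVASS± $\mathcal B$, replace each rule $q\leftarrow a$ by $q\leftarrow\{a\}+\{0\}$, and each rule $q\leftarrow p-p'$ by $q\leftarrow p\ominus R_{p'}$. This preserves the reachability sets. Indeed, let $(R'_q)$ be those of the frozen system. The family $(R_q)$ is closed under the frozen rules, so $R'_q\subseteq R_q$. It follows that $(R'_q)$ is an inductive invariant of $\mathcal B$, so $R_q\subseteq R'_q$.

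**Runs.** A *run* of a frozen system is a finite tree whose nodes have labels $X(x)$, with $X$ a state or a constant and $x\in\mathbb N^2$. Each leaf is labeled $A(a)$, with $A$ a constant and $a\in A$. Each inner node $q(x)$ applies a rule in one of two ways:

- for $q\leftarrow X+Y$, it has two children $X(y)$ and $Y(z)$ with $x=y+z$;
- for $q\leftarrow X\ominus Z$, it has one child $X(y)$ with $y-x\in Z$.

We have $x\in R_X$ exactly when some run has root $X(x)$.

**Paths.** A *step* from an operand $X$ to a state $q$ with *effect* $v\in\mathbb Z^2$ is given by either

- a rule $q\leftarrow X+Y$ or $q\leftarrow Y+X$ and a vector $v\in R_Y$, in which case $Y$ is the *side operand* of the step; or
- a rule $q\leftarrow X\ominus Z$ and a vector $v\in -Z$.

A *path* is a possibly empty sequence of consecutive steps, and its effect is the sum of their effects. A *cycle at $q$* is a path from $q$ to $q$. A path is *enabled at* $x\in\mathbb N^2$ if adding the effects of its steps to $x$, one at a time, never leaves $\mathbb N^2$.

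Every path is enabled at some vector, and then at all larger ones. If $x\in R_X$ and a path from $X$ to $q$ with effect $v$ is enabled at $x$, then $x+v\in R_q$. In a run, the branch from a node $X(y)$ up to an ancestor $q(x)$ is a path with effect $x-y$ that is enabled at $y$. These observations give the following fact.

**Fact 4.2.** *Consider a run with root $q(x)$, a node $X(y)$ of this run, and $u\in\mathbb N^2$.*

*(a) If $y+u\in R_X$, then $x+u\in R_q$.*

*(b) If $X$ is a state and a cycle at $X$ with effect $u$ is enabled at $y$, then $x+\mathbb Nu\subseteq R_q$. This applies in particular when the node has an ancestor $X(y+u)$.*

The *heavy branch* of a run starts at the root and repeatedly moves to a child of maximal norm, until it reaches a leaf. The norm of a node on it is at most twice the norm of the next node. This holds whatever the subtrahends are, since subtraction never increases the norm.

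**Lemma 4.3.** *Let $y_0,\dots,y_m$ be the vectors of consecutive nodes of a heavy branch, listed from bottom to top. If $\|y_0\|\le c$ and $\|y_m\|>2^\nu c$, then there are indices $0<i_1<\dots<i_\nu$ such that the norms $\|y_{i_k}\|$ strictly increase and $\|y_{i_k}\|\le 2^kc$.*

*Proof.* Put $i_0=0$, and let $i_{k+1}$ be the least index whose norm exceeds $\|y_{i_k}\|$. Then $i_{k+1}>i_k$ and $\|y_{i_{k+1}}\|\le 2\|y_{i_{k+1}-1}\|\le2\|y_{i_k}\|$. The assumption on $y_m$ ensures that $i_1,\dots,i_\nu$ exist. ∎

## 5 Tameness of Reachability Sets

A set $Z\subseteq\mathbb N^2$ is *tame* if $A\ominus Z$ is semilinear for every semilinear $A\subseteq\mathbb N^2$. In this section we fix a $2$-BVASS± $\mathcal B$ and show that its reachability sets are tame. We begin by showing that every large reachable vector can be pumped in one of finitely many directions.

**Lemma 5.1.** *There is $B\in\mathbb N$ such that every $x\in R_q$ with $\|x\|>B$ satisfies $x+\mathbb N\pi\subseteq R_q$ for some nonzero $\pi\in\mathbb N^2$ with $\|\pi\|\le B$. Moreover, $\|a\|\le B$ for every rule $q\leftarrow a$.*

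*Proof.* Let $c\ge1$ bound the norms of the vectors in the rules. Consider sequences $p_1(y_1),p_2(y_2),\dots$ with $p_k\in Q$, $y_k\in\mathbb N^2$ and $\|y_k\|\le2^kc$. Call such a sequence *bad* if there are no $i<j$ with $p_i=p_j$ and $y_i\le y_j$. Bad sequences form a finitely branching tree, which has no infinite branch by Dickson's lemma. By König's lemma, there is $\nu$ such that no bad sequence has length $\nu$. Put $B=2^\nu c$.

If $x\in R_q$ and $\|x\|>B$, apply Lemma 4.3 to the heavy branch of a frozen run with root $q(x)$. Among the selected nodes there is a node $p(y)$ with an ancestor $p(y+\pi)$, where $\pi\in\mathbb N^2$ and $0<\|\pi\|\le B$. Fact 4.2(b) concludes. ∎

Let $\Pi$ be the set of nonzero vectors of $\mathbb N^2$ of norm at most $B$, and let $F_q=\{x\in R_q\mid\|x\|\le B\}$.

The next lemma is the only place where we look inside the derivations of subtracted vectors. The idea is that, as long as all pumping directions are parallel to one positive vector, the nonnegativity constraints disappear modulo that vector.

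**Lemma 5.2.** *The set $R_q+\mathbb Zr$ is semilinear for every state $q$ and every positive $r\in\mathbb N^2$.*

*Proof.* Choose $u\in\mathbb Nr$ such that $u\ge\pi$ for all $\pi\in\Pi$, and $u\in\mathbb N\pi$ for all $\pi\in\Pi$ parallel to $r$. Since $R_q+\mathbb Zr$ is a finite union of translates of $R_q+\mathbb Zu$, it suffices to treat the latter set.

Let $\Pi'$ consist of the vectors $\pi$ and $u-\pi$, for $\pi\in\Pi$ not parallel to $r$. Then $\Pi'\subseteq\mathbb N^2$, its elements are linearly independent of $u$, and it is closed under $\pi\mapsto u-\pi$. Define
$$T_q=\{x\mid x+\mathbb N\pi\subseteq R_q\text{ for some }\pi\in\Pi'\},\qquad U_q=\{x\mid x+\mathbb Nu\subseteq R_q\}.$$
By Lemma 5.1,
$$R_q=F_q\cup T_q\cup U_q. \tag{1}$$
The set $T_q+\mathbb Zu$ is semilinear, by Lemma 2.1(a) applied to each $\pi\in\Pi'$.

Let $(W_q)$ be the least family of subsets of $\mathbb Z^2$ such that

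- $W_q\supseteq\{x\in U_q\mid\|x\|\le2B\}$ for each state $q$;
- $W_q\supseteq W_p+(W_{p'}\cup F_{p'})$ and $W_q\supseteq(W_p\cup F_p)+W_{p'}$ for each rule $q\leftarrow p+p'$;
- $W_q\supseteq W_p-(W_{p'}\cup F_{p'})$ for each rule $q\leftarrow p-p'$.

The sets $W_q$ are semilinear. To see this, introduce an unknown for each $-W_q$, add the negated inclusions, and apply Parikh's theorem.

We first show that $W_q\subseteq U_q+\mathbb Zu$. Let $y\in U_p$ and $z\in R_{p'}$. For a rule that adds $p$ and $p'$, we have $y+z\in U_q$. For a rule $q\leftarrow p-p'$, we have $y+ku-z\in U_q$ for large $k$, because $u$ is positive. So the family $(U_q+\mathbb Zu)$ satisfies all the inclusions above, and it contains the least such family.

We next show that $R_q\subseteq F_q\cup T_q\cup W_q$, by induction on derivations in $\mathcal B$. Vectors from rules $q\leftarrow a$ lie in $F_q$. Suppose that $x$ is derived from $y\in R_p$ and $z\in R_{p'}$, and that $x\notin F_q\cup T_q$. Then $x\in U_q$ by (1).

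- *Case $x=y+z$.* We have $y\notin T_p$ and $z\notin T_{p'}$, since otherwise $x\in T_q$. If $y\in F_p$ and $z\in F_{p'}$, then $\|x\|\le2B$ and so $x\in W_q$. Otherwise, the induction hypothesis and the inclusions for the sum rule give $x\in W_q$.
- *Case $x=y-z$.* We have $y\notin F_p$ since $y\ge x$, and $y\notin T_p$ since $x\notin T_q$. So $y\in W_p$ by induction, and $y\in U_p$ by (1). Suppose that $z+\mathbb N\pi\subseteq R_{p'}$ for some $\pi\in\Pi'$. Then, for all $k\in\mathbb N$,
$$x+k(u-\pi)=(y+ku)-(z+k\pi)\in R_q,$$
which contradicts $x\notin T_q$. Hence $z\in W_{p'}\cup F_{p'}$ by induction, and $x\in W_q$.

Together, the two inclusions give $R_q+\mathbb Zu=(F_q\cup T_q\cup W_q)+\mathbb Zu$, which is semilinear. ∎

**Proposition 5.3.** *Every reachability set of $\mathcal B$ is tame.*

*Proof.* Let $Z=R_q$. It suffices to show that $A\ominus Z$ is semilinear when $A$ is a linear set with linearly independent periods. If $A$ has no period, then $A\ominus Z$ is finite.

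Suppose that $A=a+\mathbb Nu$. If $u$ lies on a coordinate axis, then $A\ominus Z$ lies in finitely many lines directed by $u$ and is closed under adding $u$. So Lemma 2.1(b) applies. If $u$ is positive, then $(a+\mathbb Zu-Z)\cap\mathbb N^2$ is semilinear by Lemma 5.2. This set contains $A\ominus Z$, and each of its other elements is at most $a$. So the two sets differ by a finite set.

Suppose finally that $A=a+\mathbb Nu+\mathbb Nv$. For $\pi\in\Pi$, let $Z_\pi=\{z\mid z+\mathbb N\pi\subseteq Z\}$. By Lemma 5.1, $Z$ is the union of the finite set $F_q$ and the sets $Z_\pi$. It is therefore enough to find, for each $\pi$, a semilinear set between $A\ominus Z_\pi$ and $A\ominus Z$. Write $k\pi=iu+jv$ with integers $i,j$ and $k\ge1$.

If $i,j\ge0$, then $A-Z_\pi$ is closed under adding $u$, $v$, $k\pi$ and $-k\pi$. One of $u,v$ is linearly independent of $\pi$. So $A-Z_\pi$ is semilinear by Lemma 2.1(a), and so is $A\ominus Z_\pi$.

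Otherwise, let
$$A'=\{a+\alpha u+\beta v\mid\alpha,\beta\in\mathbb N,\ \alpha<|i|\text{ or }\beta<|j|\}.$$
This is a finite union of linear sets with one period, so $A'\ominus Z$ is semilinear by the previous case. For $y\in A$, there is a largest $m\in\mathbb N$ with $y+mk\pi\in A$, because $i$ or $j$ is negative. For this $m$ we have $y+mk\pi\in A'$. Since $y-z=(y+mk\pi)-(z+mk\pi)$, we obtain $A\ominus Z_\pi\subseteq A'\ominus Z\subseteq A\ominus Z$. ∎

## 6 Semilinearity of Frozen Systems

This section proves the following theorem.

**Theorem 6.1.** *A frozen system whose subtrahends are tame has semilinear reachability sets.*

In this section, *system* means a frozen system with tame subtrahends. The proof is by induction on the number of states. We fix $n\ge1$ and assume the theorem for systems with fewer than $n$ states.

We first reduce to systems whose reachability sets are enclosed in finitely many translates of the cone of cycle effects (Section 6.1). We then show that the nonnegative boundary directions of this cone can be pumped (Section 6.2), and that reachability sets are semilinear on every line (Section 6.3). Section 6.4 combines these results.

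### 6.1 Normal Systems

A rule is *initial* if none of its operands is a state, and *branching* if it has two state operands. By tameness, an initial rule produces a semilinear set. We may therefore assume that all initial rules have the form $q\leftarrow L+\{0\}$ with $L$ linear, and we call $L$ an *initial set*. We also discard rules with an empty constant or an empty subtrahend.

A system is *connected* if all its reachability sets are non-empty and there is a path from every state to every state.

**Lemma 6.2.** *A system with $n$ states that is not connected has semilinear reachability sets.*

*Proof.* If $R_p=\emptyset$, replace $p$ by the constant $\emptyset$ and use the induction hypothesis. Otherwise, there are states $p,q$ with no path from $p$ to $q$. Let $Q'$ be the set of states that have a path to $q$. Then $q\in Q'$ and $p\notin Q'$. The rules for states of $Q'$ have no state operand outside $Q'$, so these states have semilinear reachability sets by induction. Replace them by these sets, and apply the induction hypothesis again. ∎

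Consider a connected system, and let $C$ be the cone generated by the effects of its cycles. For all states $p,q$, fix a path from $p$ to $q$, with effect $e_{pq}$. We record two properties.

**(C1)** *For each state $q$, the effects of the cycles at $q$ already generate $C$.* Indeed, if $\gamma$ is the effect of a cycle at $p$, then $e_{qp}+k\gamma+e_{pq}$ is the effect of a cycle at $q$ for all $k$. Fact 2.2(c) applies.

**(C2)** *There is a finite set $F_0$ such that all paths between states have their effect in $F_0+C$.* Indeed, a path from $p$ to $q$ has its effect in $-e_{qp}+C$.

A system is *normal* if it is connected and the periods of its initial sets lie in $C$.

**Lemma 6.3.** *If all normal systems with $n$ states have semilinear reachability sets, then so do all systems with $n$ states.*

*Proof.* Consider first a system without branching rules. Each run whose root is a state applies exactly one initial rule. So we may treat the initial rules separately, and assume that there is only one, say $q_0\leftarrow(b+P)+\{0\}$, where $P$ is the monoid generated by the periods. By Fact 4.2(a), we have $R_q+P\subseteq R_q$ for all $q$. Hence adding the rule $q_0\leftarrow q_0+P$ does not change the reachability sets. The resulting system is either normal or not connected, and Lemma 6.2 covers the latter case.

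Consider now an arbitrary system. Call an initial rule *recurrent* if it is applied in some run whose root state is an operand of a branching rule. Suppose that a run applies a branching rule. Then all its applications of initial rules lie below the topmost branching node, so all these rules are recurrent. Consequently, each $R_q$ is the union of the reachability sets of $q$ in two systems. One is obtained by deleting the branching rules, and was treated above. The other is obtained by deleting the non-recurrent initial rules.

It remains to show that the second system is normal if it is connected. Let $\pi$ be a period of one of its initial sets. This set is used in a run with root $p(z)$, where $p$ is an operand of a branching rule. That run applies only recurrent initial rules, so it is a run of the second system. By Fact 4.2(a), $z+\mathbb N\pi\subseteq R_p$ in that system. The branching rule thus gives steps between states with effect $z+k\pi$, for all $k$. By (C2) and Fact 2.2(c), $\pi\in C$. ∎

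From now on, we fix a normal system with $n$ states.

**Lemma 6.4.** *There is a finite set $F\subseteq\mathbb Z^2$ such that $F+C$ contains the effect of every path, and contains $R_X$ for every state or constant $X$.*

*Proof.* Call a set *enclosed* if it is contained in finitely many integer translates of $C$. Finite unions and sums of enclosed sets are enclosed. Effects of paths between states form an enclosed set by (C2), and initial sets are enclosed by normality.

Each vector of $R_q$ is a vector of an initial set plus the effect of a path between states. Each vector of a constant in a non-initial rule is the effect of a step between states. So every $R_X$ is enclosed. Finally, a non-empty path from a constant consists of one step, whose effect lies in some $R_Y$, followed by a path between states. ∎

### 6.2 Cycle Decomposition

A nonzero vector $u\in\mathbb N^2$ is *iterable* if there are a state $s$ and vectors $g\in\mathbb Z^2$ and $t\in\mathbb N^2$ with the following property: for each $k\in\mathbb N$, some cycle at $s$ has effect $g+ku$ and is enabled at $t$. For example, a nonzero cycle effect in $\mathbb N^2$ is iterable, since the cycle can be repeated.

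**Lemma 6.5.** *Every nonzero $\rho\in\mathbb R^2_{\ge0}$ on the boundary of $C$ is a positive real multiple of an iterable vector.*

The difficulty is that the effects of steps range over the unknown sets $R_p$. We first replace these sets by semilinear ones. Let $M_p$ be the set of vectors $w$ such that some run has root $p(w)$ and no other node with state $p$.

The set $M_p$ is semilinear. Indeed, deleting $p$ and all rules that mention it leaves a smaller system, whose reachability sets are semilinear. We obtain $M_p$ by applying to these sets the rules for $p$ that do not have $p$ as an operand. This preserves semilinearity because the subtrahends are tame.

A step is *basic* unless its side operand is a state $p$ and its effect lies outside $M_p$. A cycle is basic if all its steps are.

**Claim 6.6.** *The effects of basic cycles generate $C$.*

*Proof.* Let $C'$ be the cone that they generate. Say that a cycle has *rank at most $h$* if, whenever one of its steps has a state $p$ as side operand and has effect $z$, some run of height at most $h$ has root $p(z)$. Every cycle has some finite rank. We show by induction on $h$ that cycles of rank at most $h$ have their effect in $C'$. For $h=0$, there are no such steps, so the cycle is basic.

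Let $h>0$, and consider such a step together with its run. Choose in this run a node $p(w)$ that has no node with state $p$ strictly below it. Then $w\in M_p$. The branch from this node to the root is a cycle with effect $z-w$ and rank at most $h-1$. So $z-w\in C'$.

Now replace the effect $z$ by $w$ in every such step of the given cycle. The result is still a cycle, since $M_p\subseteq R_p$ and cycles are not required to be enabled at any given vector. It is basic. The original effect is the effect of this basic cycle plus vectors $z-w\in C'$. ∎

*Proof of Lemma 6.5.* Every basic cycle decomposes into basic cycles of length at most $n$. The *shape* of such a cycle is its sequence of rules, together with the choice of side operands. There are finitely many shapes.

The effects of the basic cycles of one shape form a set $E-Z'$. Here $E\subseteq\mathbb N^2$ is a sum of constants and sets $M_p$, so it is semilinear, and $Z'\subseteq\mathbb N^2$ is a sum of subtrahends. An empty sum is $\{0\}$. For all $e\in E$ and $z\in Z'$, some cycle of this shape has effect $e-z$ and is enabled at $z$.

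For each shape that occurs, write $E$ as a finite union of linear sets. Let $G$ consist of all their periods, and of all vectors $b-z$ where $b$ is one of their bases and $z\in Z'$. Each $b-z$ is a cycle effect. For a period $\pi$ with base $b$, and any fixed $z\in Z'$, there are cycles with effects $b-z+k\pi$, all at the same state and all enabled at $z$. Therefore $G\subseteq C$, and every nonzero element of $G\cap\mathbb N^2$ is iterable. By Claim 6.6, $G$ generates $C$.

Let $\sigma(x)=x(1)+x(2)$ and $G^+=\{\gamma\in G\mid\sigma(\gamma)>0\}$. The set $G^+$ is finite, because $\sigma(b-z)>0$ forces $\|z\|<\|b\|$.

By Fact 2.2(a), some nonzero linear form $\ell$ vanishes at $\rho$ and is nonnegative on $C$. Suppose that $\ell>0$ on $G^+$. For small $\varepsilon>0$, the form $\ell-\varepsilon\sigma$ is then nonnegative on $G^+$. It is also nonnegative on $G\setminus G^+$, and hence on $C$. But it is negative at $\rho\in C$, a contradiction.

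So some $\gamma\in G^+$ satisfies $\ell(\gamma)=0$. As $\sigma(\gamma)>0$, this vector is a positive multiple of $\rho$. Hence it lies in $\mathbb N^2$ and is iterable. ∎

### 6.3 Lines

We first give a pumping lemma for runs whose heavy branch stays in a strip.

**Lemma 6.7.** *Let $r\in\mathbb N^2$ be primitive, let $\ell$ be a nonzero integer linear form with $\ell(r)=0$, and let $K\ge1$ be an integer. There are $b,m\ge1$ with the following property. Consider a run with root $q(x)$ and $\|x\|>b$. Suppose that $|\ell(y)|\le K$ for every node $X(y)$ of its heavy branch whose proper ancestors all have norm at least $K$. Then $x+\mathbb Nmr\subseteq R_q$.*

*Proof.* For each constant $A$, the set $\{a\in A\mid|\ell(a)|\le K\}$ is semilinear, and its periods are multiples of $r$. So there are $c\ge K$ and $m_0\ge1$ such that $a+\mathbb Nm_0r\subseteq A$ whenever $A$ is a constant, $a\in A$, $|\ell(a)|\le K$ and $\|a\|\ge c$. Put $\nu=n(2K+1)+1$, $b=2^\nu c$ and $m=m_0\cdot b!$.

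Descend the heavy branch to the first node of norm less than $c$, or to the leaf if there is no such node. All visited nodes satisfy $|\ell(y)|\le K$. If we stop at a leaf of norm at least $c$, then Fact 4.2(a) concludes.

Otherwise, Lemma 4.3 selects $\nu$ inner nodes among the visited ones, with strictly increasing norms that are at most $b$. Two of them have the same state and the same value of $\ell$. Their difference is $jr$ with $1\le j\le b$, and Fact 4.2(b) concludes. ∎

**Lemma 6.8.** *The intersection of $R_q$ with any line is semilinear.*

*Proof.* Let the line be directed by the primitive vector $r\in\mathbb N^2$. By Lemma 2.1(b), it suffices to find $m\ge1$ such that $x+\mathbb Nmr\subseteq R_q$ for all but finitely many $x\in R_q$ on the line. There are three cases.

*Case 1: $r\notin C$.* The intersection is finite, by Lemma 6.4 and Fact 2.2(c).

*Case 2: $r$ is on the boundary of $C$.* Take $\ell$ as in Fact 2.2(a), scaled to have integer coefficients. It has a constant value $k$ on the line, and a lower bound $-K_0$ on $F+C$. Let $X(y)$ be any node of a run whose root $q(x)$ is on the line. By Lemma 6.4, both $y$ and $x-y$ lie in $F+C$. So $-K_0\le\ell(y)\le k+K_0$, and Lemma 6.7 applies.

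*Case 3: $r$ is in the interior of $C$.* By (C1) and Fact 2.2(b), there is $m_1\ge1$ such that each state has a cycle with effect $m_1r$. Choose $D\ge1$ such that these cycles are enabled at $(D,D)$. Call a node *deep* if it has a label $p(y)$ with $p$ a state and $y\ge(D,D)$. If a run with root $q(x)$ has a deep node, then $x+\mathbb Nm_1r\subseteq R_q$ by Fact 4.2(b).

If $r$ is positive, the root itself is deep for all but finitely many $x$ on the line, and we are done. Otherwise, by symmetry, $r=(0,1)$ and the line is given by $x(1)=k$. We may assume that $D>k$. Consider a run with no deep node whose root is on the line. We show that every node $X(y)$ whose proper ancestors all have norm at least $2D$ satisfies $y(1)<D$.

This holds at the root. Suppose that it holds at a node $p(y)$ with $\|y\|\ge2D$, so that $y(2)>D$, and let $X(y')$ be a child of this node. If the node applies a sum rule, then $y'\le y$. If it applies a subtraction rule, then $X$ is a state and $y'(2)\ge y(2)>D$; since the child is not deep, $y'(1)<D$. In both cases the property holds at the child.

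So Lemma 6.7 applies to these runs, with $\ell(y)=y(1)$ and $K=2D$. Multiplying the resulting $m$ by $m_1$ covers all runs. ∎

### 6.4 Wrap-Up

*Proof of Theorem 6.1.* By Lemma 6.3, we may consider the normal system fixed above and one of its states $q$. By Lemma 6.8, it suffices to find a semilinear set $S\subseteq R_q$ such that $R_q\setminus S$ lies in finitely many lines. Let $C^+=C\cap\mathbb R^2_{\ge0}$, and recall that $R_q\subseteq F+C$.

If $C^+=\{0\}$, then $R_q$ is finite by Fact 2.2(c).

Suppose that $C^+$ is a ray, spanned by $\rho$. Then $\rho$ is on the boundary of $C$, so by Lemma 6.5 we may take $\rho\in\mathbb N^2$. If $\rho$ is positive, then $C\subseteq\mathbb R\rho$, because $\rho+\varepsilon\gamma\in C^+$ for every $\gamma\in C$ and small $\varepsilon>0$. Otherwise $\rho$ is on an axis, say the first. Then every $\gamma\in C$ has $\gamma(2)\le0$, since otherwise $k\rho+\gamma$ would lie in $C^+$ and off the ray for large $k$. In both cases $R_q$ lies in finitely many lines, and we take $S=\emptyset$.

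Suppose finally that $C^+$ has two distinct extreme rays. Each of them is spanned by an iterable vector. For a ray on the boundary of $C$, this is Lemma 6.5. A ray in the interior of $C$ must be a coordinate half-axis, and it contains a nonzero cycle effect by (C1) and Fact 2.2(b). So $C^+$ is generated by two linearly independent iterable vectors $u$ and $v$.

Let $\ell_u$ be an integer linear form with $\ell_u(u)=0$ and $\ell_u(v)>0$. Define $\ell_v$ symmetrically. We claim that $\ell_u$ is bounded below on $R_q$. If $u$ lies on an axis, then $\ell_u\ge0$ on $\mathbb N^2$. Otherwise $u$ is on the boundary of $C$, and the form given by Fact 2.2(a) is a positive multiple of $\ell_u$. So $\ell_u$ is bounded below on $F+C$. The same holds for $\ell_v$.

Take the two families of cycles that witness the iterability of $u$ and $v$, and link them to $q$ and to each other by three fixed paths. This gives $g\in\mathbb Z^2$ and cycles at $q$ with effects $g+iu+jv$, for all $i,j\in\mathbb N$. Since $u,v\in\mathbb N^2$, all these cycles are enabled at a common vector $(D,D)$. Hence
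$$x\in R_q\text{ and }x\ge(D,D)\quad\Longrightarrow\quad x+g+\mathbb Nu+\mathbb Nv\subseteq R_q. \tag{2}$$

The vector $u+v$ is positive, so the set $x+g+\mathbb Nu+\mathbb Nv$ again contains a vector above $(D,D)$. We can therefore repeat (2). Let $h$ be the index of the lattice $\Lambda=\mathbb Zu+\mathbb Zv$ in $\mathbb Z^2$, so that $hg\in\Lambda$. Applying (2) exactly $h$ times shows the following. Every coset of $\Lambda$ that contains some $x\in R_q$ with $x\ge(D,D)$ also contains a vector $x'$ with $x'+\mathbb Nu+\mathbb Nv\subseteq R_q$.

Choose one such $x'$ in each of these cosets, and let $S$ be the union of the sets $x'+\mathbb Nu+\mathbb Nv$. Let $x\in R_q\setminus S$. If $x\not\ge(D,D)$, then $x$ lies on one of $2D$ lines parallel to the axes. Otherwise $x=x'+iu+jv$ for one of the chosen $x'$, with $i<0$ or $j<0$. So $\ell_v(x)<\ell_v(x')$ or $\ell_u(x)<\ell_u(x')$. These forms take integer values and are bounded below on $R_q$. Hence $x$ lies on one of finitely many lines directed by $u$ or $v$. ∎

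*Proof of Theorem 3.2.* Freeze the given $2$-BVASS±. Its subtrahends are tame by Proposition 5.3, so its reachability sets are semilinear by Theorem 6.1.

To decide whether $x\in R_q$, run two searches in parallel. The first enumerates derivations and looks for one of $x$ in state $q$. The second enumerates families of semilinear sets and looks for an inductive invariant with $x\notin I_q$; this condition is decidable in Presburger arithmetic. If $x\in R_q$, only the first search succeeds. Otherwise only the second does, since the reachability sets themselves form such an invariant. ∎

**Corollary 6.9.** *For $2$-BVASS±, it is decidable whether $R_q$ meets a given semilinear set, and whether $R_q$ is finite.*

*Proof.* The same two searches solve the first problem. For the second, $R_q$ is finite exactly when some semilinear inductive invariant has $I_q$ finite. By the proof of Lemma 5.1, $R_q$ is infinite exactly when some frozen run with root state $q$ has a node $p(y)$ with an ancestor $p(y+\pi)$, where $\pi\in\mathbb N^2\setminus\{0\}$. Such a run is witnessed by a finite derivation. So both answers are semi-decidable. ∎

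**Remark 6.10.** With numbers written in binary, reachability for $2$-BVASS± is EXPTIME-hard. Mazowiecki and Pilipczuk proved EXPTIME-completeness of reachability for two-dimensional BVASS whose counters may not exceed a bound $K$ given in binary [16]. A BVASS± enforces this bound after each rule, because $\{(K,K)\}\ominus(\{(K,K)\}\ominus X)=X\cap[0,K]^2$ for all $X\subseteq\mathbb N^2$.

## 7 Undecidability in Dimension Three

We represent a number $t\in\mathbb N$ by the set
$$H(t)=\{(t+k,k,0)\mid k\in\mathbb N\}.$$
Subtracting from a set that lies in a coordinate plane tests one component for zero, and so selects the endpoint of such a half-line. The result is again a half-line. Going once around the three coordinate planes applies an exact affine map to $t$.

For $a,b\ge1$ and $i,j\in\mathbb N$, let
$$A_1=(j,0,i)+\mathbb N(a,0,b),\qquad A_2=\mathbb N(0,1,1),\qquad A_3=\mathbb N(1,1,0),$$
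and define
$$\Phi_{a,j,b,i}(X)=A_3\ominus(A_2\ominus(A_1\ominus X)).$$

**Lemma 7.1.** *If $t=ak+j$ for some $k\in\mathbb N$, then $\Phi_{a,j,b,i}(H(t))=H(bk+i)$. Otherwise $\Phi_{a,j,b,i}(H(t))=\emptyset$.*

*Proof.* Vectors of $A_1$ have second component zero, so $(t,0,0)$ is the only vector of $H(t)$ that can be subtracted from them. Thus
$$A_1\ominus H(t)=\{(ak+j-t,\ 0,\ bk+i)\mid k\in\mathbb N,\ ak+j\ge t\}.$$
Vectors of $A_2$ have first component zero. So the next subtraction gives the empty set unless $t=ak+j$ for some $k$. In that case, with $t'=bk+i$, it gives $\{(0,h,h-t')\mid h\ge t'\}$. Vectors of $A_3$ have third component zero, so only $(0,t',0)$ can be subtracted from them. The result is $\{(h,h-t',0)\mid h\ge t'\}=H(t')$. ∎

*Proof of Theorem 3.3.* Fix a two-counter machine with states $s_0$ and $s_f$ such that it is undecidable, given $n$, whether $s_0(n,0)$ reaches $s_f(0,0)$ [17]. We use the classical one-register encoding [5, 17], in which the counter values $(n_1,n_2)$ are stored as $2^{n_1}3^{n_2}$.

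Each instruction then becomes finitely many *moves* of the form
$$s(bk+i)\to s'(ak+j)\qquad(k\in\mathbb N).$$
For the counter with prime $\pi\in\{2,3\}$, an increment is $k\to\pi k$ and a decrement is $\pi k\to k$. A zero test consists of the moves $\pi k+i\to\pi k+i$ for $0<i<\pi$. Let $E_s$ be the set of $t$ such that $s(t)$ reaches $s_f(1)$ by moves. It is undecidable, given $n$, whether $2^n\in E_{s_0}$.

We build a $3$-BVASS± that runs the moves backwards. A set $x+\mathbb Nu\subseteq\mathbb N^3$ is the reachability set of an auxiliary state $p$ with rules $p\leftarrow x$ and $p\leftarrow p+u$. So $H(1)$ and all the sets $A_1,A_2,A_3$ are available. We add rules expressing $R_{s_f}\supseteq H(1)$. For each move as above, we add three subtraction rules expressing
$$R_s\supseteq\Phi_{a,j,b,i}(R_{s'}).$$
Each operator $\Phi_{a,j,b,i}$ distributes over unions. By Lemma 7.1, the least solution is therefore $R_s=\bigcup_{t\in E_s}H(t)$. In particular, $(2^n,0,0)\in R_{s_0}$ if, and only if, $2^n\in E_{s_0}$. ∎

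## 8 Conclusion

Reachability for branching VASS with subtraction is decidable exactly in dimensions at most two, where all reachability sets are semilinear. Two questions remain in dimension two. The first is whether a semilinear presentation of the reachability sets can be computed, as it can without subtraction [1, 2]; this would make equivalence decidable. The second is the complexity of reachability, which is EXPTIME-hard and for which our proof gives no upper bound.
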